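# Coherent destruction of Stark many-body localization at dynamic localization points and fractional resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of interacting fermions in combined dc and ac electric fields. Numerical work has indicated that it is many-body localized (MBL) at the dynamic localization points and away from the integer resonances. We prove that at these points, and at every fractional resonance $F/\omega=p/q$, pairs of particles move ballistically although single particles stay localized. For a square wave this holds at every frequency and every nonzero interaction, apart from finitely many explicit amplitudes for each dc field. For those amplitudes, and for any other non-constant waveform, it holds for generic couplings. The proof rests on an asymptotic law that expresses the pair quasi-energies through the width of the semi-classical orbit. With the curvature term of the Stark-MBL model, a pair still crosses a finite fraction of the chain. This excludes l-bits with size-independent summable tails, and shows that no interval of dc fields supports them.

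## I. Introduction

Many-body localization lets an interacting system keep a local memory of its initial state. Its standard description is a complete set of quasi-local integrals of motion, or l-bits [1,2]. A static electric field, with weak curvature or disorder, has been proposed as a route to such a phase ("Stark-MBL") [3,4]. For a purely linear static potential, any fixed number of particles has pure point spectrum [5]. Delocalization at half filling has been proved from a mirror symmetry and a non-degenerate spectrum [6], but that argument gives no time scale and the curvature breaks the symmetry.

A periodic field can also localize free particles, at the dynamic localization (DL) points [7], and it has been used to induce MBL in disordered chains [8]. Bhakuni, Nehra and Sharma [9] added a square wave to the Stark-MBL model and studied chains of up to 18 sites. They found that an integer resonance destroys localization, while MBL appears at the DL points and survives off resonance. Duffin, Deger and Lazarides [10] found a similar stability under a different drive, and noted fractional resonances too weak to appear in their numerics.

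That interactions can mobilize pairs is a known physical idea. It has been seen at DL points through effective Hamiltonians and numerics [11–14], and at half-integer resonances [15,16]. These works do not control arbitrary frequencies, interactions and resonance orders, and they leave open whether the curvature restores localization in a long chain. Shang, Kim and Kuwahara [17] recently asked whether a bounded modulation of the field can produce a logarithmic light cone.

We address these questions for commensurate drives, without expanding in any parameter. The table summarizes the square-wave case, with dc field $F$, frequency $\omega$ and chain length $L$.

| Drive | Numerics of Ref. [9] | Proved here for large $L$ |
|---|---|---|
| $F/\omega$ integer, away from DL | ergodic | single particles travel a distance $\propto L$ |
| $F/\omega$ integer or zero, at DL | MBL | pairs travel a distance $\propto L$ |
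| $F/\omega=p/q$, $q\ge2$ | MBL | pairs travel a distance $\propto L$ |
| $F/\omega$ irrational | MBL | no l-bits outside a meagre set of $F$ |

The first row follows from the known one-particle band. The other rows are new. Rows two and three hold for every nonzero interaction, except at the amplitudes in Eq. (4), where they hold for generic couplings.

## II. Model Hamiltonian

We consider spinless fermions on the sites $j=0,\dots,L-1$, with

$$
H(t)=-J\sum_j(c_j^\dagger c_{j+1}+\text{h.c.})+V\sum_j n_jn_{j+1}-\mathcal F(t)X+Y. \tag{1}
$$

Here $X=\sum_j jn_j$, $Y=\sum_j y_jn_j$, and $J\neq0$. The field $\mathcal F$ is bounded and piecewise continuous, with period $T=2\pi/\omega$ and mean $F$. The model of Ref. [9] has

$$
\mathcal F(t)=F+A\,\mathrm{sgn}(\sin\omega t),\qquad y_j=\alpha j^2/(L-1)^2 . \tag{2}
$$

That work writes $n_j-\frac12$ in place of $n_j$. This adds only conserved terms and potentials on the two end sites, none of which affects our results.

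We take $F/\omega=p/q$ in lowest terms and put $\tau=qT$. A detuning $\delta F$ is treated by adding $-j\,\delta F$ to $y_j$. Let $\theta(t)=\int_0^t\mathcal F$. The gauge transformation $e^{i\theta(t)X}$ removes the field and multiplies each hop to the right by $e^{-i\theta(t)}$. Since $\theta(\tau)=2\pi p$, the transformation is the identity at multiples of $\tau$. We work in this gauge.

## III. Non-interacting case: the semi-classical orbit

On the infinite lattice with $Y=0$, a particle of quasi-momentum $k$ has energy $-2J\cos(k+\theta(t))$. Define the *orbit*

$$
\zeta(t)=\int_0^te^{i\theta(s)}ds .
$$

This is a plane curve with unit speed and signed curvature $\mathcal F(t)$, a representation also used in pulse design [18]. Semi-classical trajectories are projections of $2J\zeta$ onto lines. The one-particle propagator over the time $\tau$ is $\exp[2iJ\,\mathrm{Re}(e^{ik}\zeta(\tau))]$.

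If $\zeta(\tau)\ne0$, single particles have a dispersive band. If the orbit is closed, the free propagator is the identity. Since

$$
\zeta(t+T)=\zeta(T)+e^{2\pi ip/q}\zeta(t),
$$

the orbit is closed for every $q\geq2$, and it is then invariant under a rotation by $2\pi/q$. For $q=1$, closure is the DL condition. For the square wave with $A\neq0$, it says that $(F+A)/\omega$ is even and $|A|\ne|F|$, as in Ref. [9].

The interacting problem is governed by the *width* of a closed orbit,

$$
b(\kappa)=\max_t\mathrm{Re}\big(e^{i\kappa}\zeta(t)\big)-\min_t\mathrm{Re}\big(e^{i\kappa}\zeta(t)\big)>0. \tag{3}
$$

A static field gives a circle, for which $b$ is constant. A square wave rarely does so (Appendix B).

**Lemma.** *For a square wave with $A\ne0$ and a closed orbit, $b$ is non-constant unless*

$$
|A|<|F|\quad\text{and}\quad\Big(\frac{|F|+|A|}{\omega}\in2\mathbb Z\ \text{ or }\ \frac{|F|-|A|}{\omega}=\frac1q\Big). \tag{4}
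$$

We call the amplitudes in Eq. (4) exceptional. They are multiples of $\omega/q$ smaller than $|F|$ in modulus, so there are finitely many for each $F$. No weak drive, $0<|A|<\omega/q$, is exceptional. Neither is any DL point at $F=0,\omega,2\omega$, the cases simulated in Ref. [9].

## IV. Interacting model

### A. Absence of dynamic localization

Take a closed orbit, $Y=0$, and two particles at $x$ and $x+r$, with $r\ge1$. Fourier transformation in $X=2x+r$ gives one problem on $\ell^2(\mathbb N)$ for each $\kappa\in[0,\pi)$:

$$
h(\kappa,t)=-2J\cos(\kappa+\theta(t))\,\Delta+V|1\rangle\langle1|.
$$

Here $(\Delta\varphi)(r)=\varphi(r+1)+\varphi(r-1)$, with $\varphi(0)=0$. Put $\Phi(t)=2J\,\mathrm{Re}(e^{i\kappa}\zeta(t))$ and $\chi=e^{-i\Phi\Delta}\varphi$. Then

$$
i\dot\chi=V\,w(t)\,\langle w(t),\chi\rangle,\qquad w(t)=e^{-i\Phi(t)\Delta}|1\rangle . \tag{5}
$$

As $\Phi(\tau)=0$, the propagator $u(\kappa)$ of Eq. (5) over the time $\tau$ is the pair Floquet operator.

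A *mobile band* is an interval of $\kappa$ on which $u(\kappa)$ has an analytic eigenvalue $e^{-i\varepsilon(\kappa)}\neq1$, with $\varepsilon'\ne0$ and an analytic unit eigenvector $\varphi_\kappa$. Such a band contributes absolutely continuous spectrum. We use the same term for the one-particle band of an open orbit.

**Theorem 1.** *Let the orbit be closed and $V\ne0$. Then $u(\kappa)-1$ is trace class and has infinite rank. List the eigenvalues of $u(\kappa)$ other than $1$ as $e^{-i\varepsilon_n(\kappa)}$, with multiplicity and with $\pi\ge|\varepsilon_0|\ge|\varepsilon_1|\ge\cdots$. Then*

$$
\lim_{n\to\infty}n\,|\varepsilon_n(\kappa)|^{1/(2n)}=\frac{e}{2}\,|J|\,b(\kappa). \tag{6}
$$

*If $b$ is non-constant, $|\varepsilon_n|$ is non-constant for all large $n$, and there is a mobile band.*

The proof is in Appendix A. The right side of Eq. (6) does not contain $V$, so no tuning of the interaction can flatten the bands. For example, at $F=0$ and $A=2\omega$ the orbit is a figure of eight, with $b(\kappa)=2(1+|\sin\kappa|)/A$. The $n$th quasi-energy then changes by a factor $4^{n+o(n)}$ between $\kappa=0$ and $\kappa=\pi/2$.

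Orbits of constant width are covered by a second result (Appendix C).

**Theorem 2.** *Let $\mathcal F$ be any non-constant commensurate waveform with a closed orbit. For every $J$ outside a discrete set, there is a mobile band for every $V$ outside a discrete set, which may depend on $J$.*

Together with Ref. [5], this shows that the static field is the only commensurate waveform that localizes pairs on an open set of couplings.

### B. Transport in the presence of a curvature term

The curvature in Eq. (2) changes the potential by an amount of order one across the chain, so it is not a small perturbation in norm. Its gradient, however, is of order $1/L$, and this suffices (Appendix D).

**Theorem 3.** *Suppose there is a mobile band of $N\in\{1,2\}$ particles. Then there is a velocity $v\ne0$ with the following property. For every $\eta>0$ there are constants $c,\ell_0>0$, and an $N$-particle state $\psi$ on a finite interval $[-d,d]$, such that the statement below holds for all integers $\ell\ge\ell_0$.*

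*Let $[j_0-\ell,j_0+\ell]$ be a window in the interior of the chain on which $|y_{j+1}-y_j|\le1/\ell$. Center $\psi$ at $j_0$, leave the rest of the window empty, and take any state outside it. Then at some time $t\in\tau\mathbb N\cap[c\ell/2,c\ell]$, with probability at least $1-\eta$, the central half of the window contains exactly $N$ particles, all within $|v|t/2$ of $j_0+vt$.*

For the model (2) we can take $\ell\propto L$. By the Lemma and Theorem 1, **for every rational $F/\omega$, every non-exceptional $A\ne0$ and every $V\ne0$, particles cross a finite fraction of a long chain in a time proportional to $L$.** The state outside the window is arbitrary, so this also happens in the half-filled sector. With a small detuning, the distance is at least of order $\min(L,1/|\delta F|)$.

### C. High-frequency driving

The following estimate is heuristic and is not used in any proof. To first order in $V$ and second order in $\Phi$, the tightest pair has energy $V(1-\mathrm{Var}\,\Phi)$, where the variance is taken over one period. For the figure of eight this gives the bandwidth $4|V|J^2/A^2$.

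At $J=V=\alpha=1$ and $A=2\omega=10$, the bandwidth is $0.04$. The curvature exerts a force $2\alpha/L$ on a pair in the middle of the chain, so the pair travels about $0.02L$ sites. This is less than one site for $L\le18$, which is consistent with the localization seen in Ref. [9].

## V. Integrals of motion and spreading of information

By *l-bits with tail $f$* we mean operators $\tilde n_j\ge0$ with three properties:

- They commute with the Floquet operator.
- They satisfy $\sum_j\tilde n_j=\sum_jn_j$.
- For every $r$, $\tilde n_j$ is within $f(r)$ in operator norm of an operator supported on $[j-r,j+r]$.

The usual dressed occupation numbers [1,2] are of this kind.

**Corollary.** *Under the hypotheses of Theorem 3 there is $c'>0$ such that, for large $\ell$, any l-bits satisfy*

$$
\sum_{r\ge c'\ell}f(r)\ge\frac1{16}. \tag{7}
$$

*Proof.* Each $\tilde n_j$ has zero expectation in the vacuum. Its expectation is therefore at most $2f(r)$ in any state with no particle within distance $r$ of $j$.

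Apply Theorem 3 with $\eta=1/16$ to an otherwise empty chain. Put $\rho=\lfloor|v|t/5\rfloor$ and

$$
Q=\sum_{|j-j_0|\le\rho}\tilde n_j,\qquad s=4\sum_{r\ge\rho-d}f(r).
$$

Initially $\langle Q\rangle\ge N-s$. At time $t$, apart from a component of norm at most $1/4$, the state has no particle within $2\rho$ of $j_0$. Since $0\le Q\le\sum_j n_j$, it follows that $\langle Q\rangle^{1/2}\le\sqrt s+\sqrt N/4$. But $Q$ is conserved, and the two bounds are incompatible if $s\le1/4$. ∎

In the model (2), Eq. (7) excludes every summable tail that is independent of $L$. For a tail $Ce^{-r/\xi}$ with fixed $C$, it forces $\xi\ge\text{const}\cdot L/\ln L$.

The same bound constrains incommensurate drives. Fix $J,V,A\ne0$, $\omega$ and $\alpha$. The fields $F$ with $F/\omega$ rational and $A$ non-exceptional are dense. For any integer $r_0$, each has an open neighborhood on which $\sum_{r\ge r_0}f(r)\ge1/16$ for all large $L$. To see this, choose $\ell\ge r_0/c'$ and $|\delta F|<1/(2\ell)$. The fields admitting an $L$-independent summable tail thus lie in a countable union of nowhere dense sets. By Baire's theorem **they contain no interval**, so there is no stable off-resonant l-bit phase.

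Finally, take $Y=0$. Let $S$ be a unitary on $[j_0-d,j_0+d]$ that creates $\psi$ from the vacuum. Let $O$ project onto the presence of a particle within $|v|t/2$ of $j_0+vt$. Comparing expectations in $\psi$ and in the vacuum gives $\|[O(t),S]\|\ge1-\eta$, at a distance proportional to $t$. For all drives covered by Theorems 1 and 2 the light cone is linear, which answers the question of Ref. [17] in the negative for these drives.

## VI. Summary and Conclusions

Coherent destruction of Stark-MBL extends from the integer resonances to the DL points and to all fractional resonances. It has no threshold in the amplitude or the interaction, and it occurs at every frequency. A curvature of the form (2) does not prevent it in long chains.

Three questions remain open. For constant-width orbits we have not excluded isolated localizing couplings. For irrational $F/\omega$ our result is topological and does not decide a given value, or almost every value. Lastly, our moving states are locally dilute. They rule out l-bits in the operator-norm sense, but they do not prove that typical half-filled states thermalize.

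## Appendix A: Pair quasi-energies

We compare $u-1$ with a positive operator, up to finite rank, and then find the $n$th-root asymptotics of that operator. A similar strategy is used for perturbed Landau levels [19]. Fix $\kappa$.

### 1. Reduction to a positive operator

Define $W:L^2(0,\tau)\to\ell^2(\mathbb N)$ and an operator $\mathcal K$ on $L^2(0,\tau)$ by

$$
W\xi=\int_0^\tau w(t)\xi(t)\,dt,\qquad(\mathcal K\xi)(t)=\int_0^t\langle w(t),w(s)\rangle\,\xi(s)\,ds .
$$

Both are Hilbert–Schmidt, and $\|\mathcal K^k\|\le\tau^k/k!$. Hence $R=(1+iV\mathcal K)^{-1}$ exists for every $V$, and $R-1$ is compact.

For a solution of Eq. (5), put $\xi(t)=\langle w(t),\chi(t)\rangle$. Integrating Eq. (5) gives $\chi(t)=\chi(0)-iV\int_0^tw\xi$, so $\xi=RW^\dagger\chi(0)$. Therefore

$$
u=1-iV\,WRW^\dagger, \tag{A1}
$$

and $u-1$ is trace class. The self-adjoint operator

$$
Z=\frac{u^\dagger-u}{2iV}=W(\mathrm{Re}\,R)W^\dagger
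$$

has eigenvalues $V^{-1}\sin\varepsilon_n$, and vanishes on $\ker(u-1)$.

Since $\mathrm{Re}\,R-1$ is compact, $\mathrm{Re}\,R\ge\frac12-E$ for some $E\ge0$ of finite rank $m$. With $G=WW^\dagger$,

$$
\tfrac12G-WEW^\dagger\le Z\le\|R\|\,G .
$$

Let $g_0\ge g_1\ge\cdots$ be the eigenvalues of $G$, which we show below to be positive. By the min–max principle, $Z$ has at most $m$ negative eigenvalues, and its positive eigenvalues $z_n$ obey $g_{n+m}/2\le z_n\le\|R\|g_n$.

Only finitely many $|\varepsilon_n|$ exceed $\pi/2$. For the others, $|\sin\varepsilon_n|\le|\varepsilon_n|\le\frac\pi2|\sin\varepsilon_n|$. There are thus constants $C,m'$ such that

$$
C^{-1}g_{n+m'}\le|\varepsilon_n|\le Cg_{n-m'}\qquad(n\ge m').
$$

Constant factors and bounded index shifts do not affect the limit in Eq. (6). It is enough to prove that limit for $g_n$.

### 2. Eigenvalues of $G$

The sine transform turns $\Delta$ into multiplication by $s$ on $L^2([-2,2],\varrho(s)ds)$, with $\varrho(s)=\sqrt{4-s^2}/2\pi$. It turns $|1\rangle$ into the constant function $1$. Thus

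$$
\langle\chi,G\chi\rangle=\int_0^\tau|\hat\chi(\Phi(t))|^2dt,\qquad\hat\chi(x)=\int_{-2}^2e^{ixs}\chi(s)\varrho(s)\,ds .
$$

The range of $\Phi$ is an interval $I$ of half-length $a=|J|b(\kappa)$. Multiplying $\chi$ by a phase $e^{ix_0s}$ translates $\hat\chi$, so we may take $I=[-a,a]$. As $\Phi$ covers $I$ and $|\dot\Phi|\le2|J|$,

$$
\frac1{2|J|}\int_I|\hat\chi|^2dx\le\langle\chi,G\chi\rangle\le\tau\max_I|\hat\chi|^2. \tag{A2}
$$

Let $G_0$ be the operator with quadratic form $\int_I|\hat\chi|^2dx$, and let $g_n^0$ be its eigenvalues.

We use Widom's theorem [20]. For fixed $\lambda>0$, the eigenvalues $\mu_n(\lambda)$ of the kernel $\sin(\lambda(s-s'))/[\pi(s-s')]$ on $[-1,1]$ satisfy

$$
\lim_{n\to\infty}n\,\mu_n(\lambda)^{1/(2n)}=e\lambda/4 .
$$

The form $\int_I|\int_{-\beta}^\beta e^{ixs}\phi(s)ds|^2dx$ on $L^2(-\beta,\beta)$ has eigenvalues $2\pi\mu_n(a\beta)$. Put $\phi=\chi\varrho$. We have $\varrho\le1/\pi$ everywhere, and $\varrho\ge\varrho(\beta)$ on $[-\beta,\beta]$. Min–max gives, for $0<\beta<2$,

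$$
2\pi\varrho(\beta)\,\mu_n(a\beta)\le g_n^0\le2\mu_n(2a).
$$

Letting $\beta\to2$ shows that $n(g_n^0)^{1/(2n)}\to ea/2$. By Eq. (A2), $g_n\ge g_n^0/(2|J|)>0$, which is the required lower bound.

For the upper bound, note that $|\hat\chi^{(k)}|\le2^k\|\chi\|$ on the real line. The Taylor polynomial $P$ of $\hat\chi$ at $0$ of degree $2n-1$ therefore approximates it on $I$ to within $\sigma_n\|\chi\|$, where $\sigma_n=(2a)^{2n}/(2n)!$. Expanding $P$ in Legendre polynomials gives $\max_I|P|\le2n(2a)^{-1/2}\|P\|_{L^2(I)}$. Hence

$$
\max_I|\hat\chi|\le2n(2a)^{-1/2}\|\hat\chi\|_{L^2(I)}+(2n+1)\sigma_n\|\chi\| .
$$

Equation (A2) now gives $G\le Cn^2(G_0+\sigma_n^2)$, and so $g_n\le Cn^2(g_n^0+\sigma_n^2)$. The term $\sigma_n^2=e^{-4n\ln n+O(n)}$ is negligible against $g_n^0=e^{-2n\ln n+O(n)}$. This proves Eq. (6).

### 3. Mobile bands

The family $u(\kappa)$ is analytic, and unitary for real $\kappa$. Its eigenvalues other than $1$ are isolated and have finite multiplicity. By Rellich's theorem [21], applied to the logarithm of the corresponding finite-dimensional block, these eigenvalues and their eigenvectors can locally be chosen analytic.

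A non-constant branch contains a mobile band. If there is no mobile band, the multiplicity of each eigenvalue other than $1$ is locally constant in $\kappa$, and hence constant. In that case all $|\varepsilon_n|$ and $\mathrm{Tr}(u-1)$ are independent of $\kappa$.

If $b(\kappa_1)\ne b(\kappa_2)$, however, Eq. (6) gives $|\varepsilon_n(\kappa_1)|\ne|\varepsilon_n(\kappa_2)|$ for all large $n$. This completes the proof of Theorem 1. ∎

## Appendix B: Square-wave orbits

By a reflection and a half-period time shift we may take $F\ge0$ and $A>0$. The orbit alternates between $q$ *fast* arcs of curvature $F+A$ and $q$ *slow* arcs of curvature $F-A$. All have length $T/2$, and consecutive arcs share a tangent. The rotation symmetry permutes the arcs of each kind cyclically.

Suppose $b$ is constant, and let $\Gamma$ be the boundary of the convex hull of the orbit. A body of constant width is strictly convex, so every point of $\Gamma$ lies on the orbit. The orbit is smooth to first order, so $\Gamma$ has no corners. Distinct circles meet in at most two points, so $\Gamma$ consists of finitely many circular pieces. Constant width also implies that the radii at points with opposite normals add up to $b$.

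Among the arcs that share a piece with $\Gamma$, choose one of largest radius. It lies entirely on $\Gamma$. Indeed, if $\Gamma$ switched to a smaller radius at an interior point of the arc, the arc would leave the hull.

The next arc starts tangent to $\Gamma$ and stays in the strictly convex hull, so it bends to the same side. Hence $F>A$, and slow arcs have the larger radius. If the chosen arc were fast, $\Gamma$ would be a circle of the smaller radius, and the next arc would leave it. The chosen arc is therefore slow. By symmetry, all slow arcs lie on $\Gamma$. There are two cases.

*The slow arcs lie on one circle.* Each fast arc is then tangent to this circle at both ends. Distinct circles have at most one point of tangency, so each fast arc is closed. This means $(F+A)T/2\in2\pi\mathbb Z$, that is, $(F+A)/\omega\in2\mathbb Z$.

*The slow arcs lie on $q\geq 2$ distinct circles.* Then $\Gamma$ is not a circle, and both radii occur on it. Since opposite radii have a constant sum, the large radius is always opposite the small one. The slow arcs therefore account for exactly half of the total turning angle $2\pi$. This gives $q(F-A)T/2=\pi$, that is, $(F-A)/\omega=1/q$. ∎

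## Appendix C: Arbitrary waveforms

The Dyson series of Eq. (5) converges in trace norm. It shows that $\mathrm{Tr}(u-1)$ is entire in $V$, with

$$
\mathrm{Tr}(u-1)=-iV\tau-\tfrac12V^2\Lambda(J,\kappa)+O(V^3),
$$

where

$$
\Lambda=\int_0^\tau\!\!\int_0^\tau\Omega\big(\Phi(t)-\Phi(s)\big)^2\,dt\,ds,\qquad\Omega(x)=\langle1|e^{ix\Delta}|1\rangle=\sum_{k\ge0}\frac{(-1)^kx^{2k}}{k!\,(k+1)!}.
$$

The function $\Lambda$ is entire in $J$. The coefficients of $\Omega$ alternate in sign, so every even Taylor coefficient of $\Omega^2$ is nonzero.

Suppose $\Lambda$ were independent of $\kappa$ for every $J$. Translate the orbit so that its time average is zero, and put $\xi_\kappa(t)=\mathrm{Re}(e^{i\kappa}\zeta(t))$. Expanding in $J$ shows that all even moments of $\xi_\kappa(t)-\xi_\kappa(s)$ are independent of $\kappa$. The odd moments vanish. Therefore $M_\kappa(z)M_\kappa(-z)$ is independent of $\kappa$, where

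$$
M_\kappa(z)=\frac1\tau\int_0^\tau e^{z\xi_\kappa(t)}dt .
$$

We now examine zeros, as in the theory of phase retrieval [22]. The zeros of $M_\kappa$ lie in a fixed discrete set. By the argument principle their multiplicities are continuous in $\kappa$, and hence constant. The functions $M_\kappa$ are entire of exponential type, so Hadamard's theorem gives $M_\kappa(z)=e^{c_0+c_1z}M_0(z)$. Since $M_\kappa(0)=1$ and $M_\kappa'(0)=0$, we obtain $M_\kappa=M_0$.

The time-averaged distribution of $\zeta$ thus has a radial Fourier transform, and is rotation invariant. Its support is the orbit, which is connected and has finite length, so it is a single circle. A continuously differentiable unit-speed curve on a circle has constant curvature. Then $\mathcal F$ is constant, contrary to assumption.

Consequently there are $\kappa_1,\kappa_2$ for which $\Lambda(J,\kappa_1)-\Lambda(J,\kappa_2)$ vanishes only on a discrete set of $J$. For any other $J$, the difference $\mathrm{Tr}[u(\kappa_1)-1]-\mathrm{Tr}[u(\kappa_2)-1]$ is a nonzero entire function of $V$. Away from its zeros, Appendix A.3 gives a mobile band. ∎

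## Appendix D: Transport in a slowly varying potential

Ballistic motion in a dispersive band is standard when $Y=0$ [23]. Here we control $Y$ up to times of order $\ell$. We treat $N=2$. For $N=1$, drop the relative coordinate and replace $2v$ by $v$.

Set $j_0=0$ and $\gamma=1/\ell$. We first consider two particles on $\mathbb Z$, with $y_j$ continued as a constant on either side of the window. Write $U_Y$ and $U$ for the propagators with and without $Y$, and $H_0(t)$ for the Hamiltonian without $Y$.

### 1. A conserved cutoff

Fix $\kappa_0\in(0,\pi)$ in the interior of the mobile band, and put $v=\varepsilon'(\kappa_0)/(2\tau)$. Given $\delta>0$, choose a smooth function $0\le\beta(\kappa)\le1$ that equals $1$ near $\kappa_0$. Take its support inside the band and inside $(0,\pi)$, and so small that $|\varepsilon'-2v\tau|\le\delta$ there.

Let $B$ act in each fiber as $\beta(\kappa)|\varphi_\kappa\rangle\langle\varphi_\kappa|$. It commutes with $U(\tau)$. Let $\psi_0$ be a normalized smooth wave packet of the $\varphi_\kappa$, supported where $\beta=1$, so that $B\psi_0=\psi_0$.

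Let $\hat r$ be multiplication by $r$. The operator $e^{\hat r}\Delta e^{-\hat r}$ is bounded, so $e^{\hat r}w(t)$ and its $\kappa$-derivatives are bounded. By Eq. (A1) and the identity $\varphi_\kappa=(u-1)\varphi_\kappa/(e^{-i\varepsilon}-1)$, the vector $e^{\hat r}\varphi_\kappa$ is smooth in $\kappa$.

Integration by parts in $\kappa$ now shows that $\|X\psi_0\|<\infty$ and that, for every $k$,

$$
|\langle X,r|B|X',r'\rangle|\le C_k(1+|X-X'|)^{-k}e^{-r-r'} .
$$

The values of $Y$ on these two configurations differ by at most $\gamma(|X-X'|+|r-r'|)$. Schur's test therefore gives $\|[Y,B]\|\le C\gamma$. Below, constants may depend on $B$ but not on $\ell$. Only those written $C_m$ depend on the integer $m$.

### 2. Comparison over $m$ periods

Let $O$ be bounded, with $\|[Y,O]\|\le C\gamma$. We claim that for $0\le t\le m\tau$,

$$
\|U_Y(t)^\dagger OU_Y(t)-U(t)^\dagger OU(t)\|\le C_m\gamma. \tag{D1}
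$$

Put $O(s)=U(t,s)^\dagger OU(t,s)$. The derivative of $U_Y(s)^\dagger O(s)U_Y(s)$ has norm $\|[Y,O(s)]\|$. Since $\|[Y,H_0]\|\le4|J|\gamma$, Duhamel's formula gives $\|[Y,U(t,s)]\|\le4|J|\gamma(t-s)$. Thus $\|[Y,O(s)]\|\le C_m\gamma$, and integration over $s$ proves the claim.

Apply Eq. (D1) to $O=B$ over one period and iterate. For $\psi(t)=U_Y(t)\psi_0$ this gives

$$
\|(1-B)\psi(t)\|\le C\gamma t\qquad(t\in\tau\mathbb N). \tag{D2}
$$

Next apply Eq. (D1) to the current $i[H_0(t),X]$ and integrate over time. The displacement operator $D_Y=U_Y(m\tau)^\dagger XU_Y(m\tau)-X$ then satisfies

$$
\|D_Y-D_0\|\le C_m\gamma,\qquad\|D_0\|\le4|J|m\tau. \tag{D3}
$$

### 3. Displacement

In the fibers, $X=i\partial_\kappa$ and $D_0=iu^{-m}\partial_\kappa(u^m)$. Differentiating $u^mB=e^{-im\varepsilon}B$ gives

$$
D_0B=m\varepsilon'B+i(e^{-im\varepsilon}u^{-m}-1)\,\partial_\kappa B .
$$

Hence $\|(D_0-2vm\tau)B\|\le m\delta+C$.

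For $t=nm\tau$, write the displacement as a sum over $n$ blocks of $m$ periods. Equations (D2) and (D3) give

$$
\begin{aligned}
\frac{\|(X-2vt)\psi(t)\|}{t}
&\le\frac{\|X\psi_0\|}{t}+\frac1t\sum_{k=0}^{n-1}\|(D_Y-2vm\tau)\psi(km\tau)\|\\
&\le\frac{\|X\psi_0\|}{t}+\frac\delta\tau+\frac Cm+C_m\gamma+C\gamma t .
\end{aligned}
$$

Choose in turn $\delta$ small, $m$ large, $c$ small and $\ell_0$ large. For $t\in m\tau\mathbb N\cap[c\ell/2,c\ell]$, the right side is then as small as we wish. By Chebyshev's inequality, $|X-2vt|\le|v|t/2$ with probability arbitrarily close to one.

The same holds for the event $r\le|v|t/2$. This follows from Eq. (D2) and the boundedness of $e^{\hat r/2}B$. On the intersection of the two events, both positions $(X\pm r)/2$ lie within $|v|t/2$ of $vt$.

Truncating $\psi_0$ to a large fixed interval $[-d,d]$ and normalizing gives $\psi$. This changes the state by an arbitrarily small norm, uniformly in time.

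### 4. Finite chain and arbitrary filling

By the Jordan–Wigner transformation, Eq. (1) is a spin chain with bounded nearest-neighbor couplings. Its on-site terms can be removed by an on-site gauge transformation.

Consider a projector supported in the central half of the window. By the Lieb–Robinson bound [24], its evolution differs in norm by at most $C\ell e^{C't-\ell/2}$ from the evolution generated by the terms inside the window. The constants $C,C'$ depend only on $J$ and $V$.

Decrease $c$ so that $C'c\le1/4$ and $|v|c\le1/4$. The error then vanishes as $\ell\to\infty$, and the target region lies in the central half. The finite chain and the two-particle problem on $\mathbb Z$ have the same Hamiltonian and the same initial state inside the window. The probability of the event in Theorem 3 is therefore the same for both, up to this error. ∎
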